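\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmno}{Informal Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tE}{\mathtt E}
\newcommand{\tr}{\mathtt r}
\newcommand{\tA}{\mathtt A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cou}{\psi_{\rm cou}}

\title{\bf Space quasi-periodic steady Euler flows in a channel without small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We give a short proof of the theorem of Franzoi, Masmoudi \& Montalto on steady Euler flows in $\R\times[-1,1]$ that are quasi-periodic in the horizontal variable. The vorticity can be chosen separately in each Kelvin cat's eye. With these choices as additional unknowns, the linearized problem has a bounded right inverse, and the solutions come from the contraction principle. No Diophantine condition is needed, and the frequency vector can be prescribed. We also show that the $H^3$ bound on the distance from the Couette flow in the original statement holds only with a non-uniform constant. The conclusion it was meant to give is proved using a different shear flow.

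\tableofcontents

\section{Introduction}

A steady ideal flow in the channel $\R\times[-1,1]$ is described by a stream function $\psi(x,y)$ with
\begin{equation}\label{euler}
\{\psi,\Delta\psi\}:=\psi_x(\Delta\psi)_y-\psi_y(\Delta\psi)_x=0\,,\qquad \psi_x(x,\pm1)=0\,.
\end{equation}
Lin \& Zeng \cite{LZ} found non-shear solutions, periodic in $x$, near the Couette flow $\cou:=\frac12y^2$. Franzoi, Masmoudi \& Montalto \cite{FMM} treated any finite number of spatial frequencies, by a Nash--Moser scheme around a shear flow that oscillates near $y=0$. Our purpose is to show that their theorem does not require an analysis of small divisors.

\begin{thmno}
At the shear flows of \cite{FMM}, the reversible linear oscillations with rationally independent frequencies are the leading terms of exact solutions of \eqref{euler}. These solutions exist at every small amplitude, with the same frequencies or with any sufficiently close ones.
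\end{thmno}

See Theorem \ref{main} for the precise formulation.

\medskip

The study of steady states near shear flows is motivated by inviscid damping, for which we refer to Bedrossian \& Masmoudi \cite{BeMa}. Hamel \& Nadirashvili \cite{HN} showed that a steady flow in a channel is a shear if its speed is bounded away from zero. Guo, Luo \& Qin \cite{GLQ} constructed smooth, compactly supported steady perturbations of the Couette vorticity. For a given semilinear elliptic equation, spatially quasi-periodic solutions have been obtained from KAM theory, see Valls \cite{Valls} and Pol\'a\v{c}ik \& Valdebenito \cite{PV}. Likewise, \cite{FMM} fixes a semilinear equation in each of finitely many horizontal strips before solving it.

The Euler equation leaves more freedom than that. Coti Zelati, Elgindi \& Widmayer \cite{CEW} adjusted the nonlinearity to remove finitely many obstructions near the Kolmogorov flow. Huang, Xie \& Zhang \cite{HXZ} chose it freely outside the range of the shear. Closest to our argument is the work of Elgindi \& Huang \cite{EH}, who change the vorticity near a single component of a level set of $\psi$. We make such a change in infinitely many eyes at once. Time quasi-periodic Euler flows without small divisors were built, by a different mechanism, in Crouseilles \& Faou \cite{CF}.

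Three further ideas are borrowed. Correcting an equation so that it keeps a prescribed torus goes back to Moser \cite{Moser}; localized corrections appear in Vittot, Chandre, Ciraolo \& Lima \cite{VCCL}. Both works still divide by $\omega\cdot\ell$. Our right inverse is built from Kalman's controllability Gramian, see \cite[Chapter 1]{Coron}. Finally, a multiplier that vanishes by conservation of energy is a classical device for periodic orbits, see \cite{MA}.

\subsection{Main result}

We recall the setting of \cite{FMM}, writing $n$ for the number of frequencies, called $\kappa_0$ there. Fix $n\ge1$ and $R:=(n+\frac14)\pi<\tE_1<\tE_2$. For $\tE\in[\tE_1,\tE_2]$ and $\tr:=R/\tE$, let
\begin{equation}\label{Qm}
Q_\fm(y):=-\tE^2(h_\fm+p_\fm)(y/\tr)\,,\qquad h_\fm(z):=\Big(1+\Big(\frac{\cosh z}{\cosh 1}\Big)^{\fm}\Big)^{-1}.
\end{equation}
Here $(p_\fm)$ is any sequence of even polynomials tending to zero locally uniformly. This covers the corrector of \cite{FMM}. Indeed, that corrector has fixed degree and is found by Hermite interpolation from odd derivatives of $h_\fm$, at nodes converging to distinct points of $(-1,1)$. These derivatives tend to zero, because $h_\fm\to1$ uniformly in a complex neighbourhood of each such point.

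The shear flow is the even solution of
\begin{equation}\label{psim}
\psi_\fm'''=Q_\fm\psi_\fm'\,,\qquad \psi_\fm(0)=0\,,\qquad \psi_\fm''(0)=1/\cos R\,.
\end{equation}
The normalization makes $\psi_\fm''$ close to $1$ for $|y|>\tr$. It plays no role in the existence proof.

Let $\mu_1<\mu_2<\cdots$ be the eigenvalues of $L:=-\pa_y^2+Q_\fm$ on even functions vanishing at $\pm1$, and let $\phi_j$ be real orthonormal eigenfunctions. For large $\fm$ we have $\mu_n<0$, by Lemma \ref{shear}. Put $\lambda_j:=\sqrt{-\mu_j}$ and $\lambda:=(\lambda_1,\dots,\lambda_n)$. We call $\lambda$ \emph{non-resonant} if $\lambda\cdot\ell\ne0$ for all $\ell\in\Z^n\setminus\{0\}$. For $\xi\in\R^n_{>0}$ set
\begin{equation}\label{u0}
u_0(\theta,y):=\sum_{j=1}^n\sqrt{\xi_j}\,\cos\theta_j\,\phi_j(y)\,,\qquad \theta\in\T^n:=(\R/2\pi\Z)^n.
\end{equation}
A \emph{solution with frequency $\omega$} is a $C^3$ function $\psi(\theta,y)$ that satisfies \eqref{euler} with $\pa_x$ replaced by $D:=\omega\cdot\pa_\theta$. Then $\psi(\omega x,y)$ solves \eqref{euler}. We write $\|\cdot\|_{s,k}$ for the norm of $H^{s,k}:=H^s(\T^n,H^k([-1,1]))$.

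\begin{thm}\label{main}
{\bf (Quasi-periodic flows with prescribed frequency).}
Let $\fm$ be large, depending on $n,\tE_1,\tE_2$. Let $\tE\in[\tE_1,\tE_2]$ be such that $\lambda$ is non-resonant, and let $\xi\in\R^n_{>0}$, $s\ge0$. There are $\e_0,C>0$ with the following properties, for all $\e\in(0,\e_0)$ and all $\omega\in\R^n$ with $|\omega-\lambda|\le\e$.
\\[1mm]
$1)$ There is a solution with frequency $\omega$ of the form
\begin{equation}\label{form}
\psi_\e=\psi_\fm+\e u_0+r_\e\,,\qquad \|r_\e\|_{s,3}\le C\e^{5/4}|\log\e|\,,
\end{equation}
where $r_\e$ is even in $\theta$, even in $y$, and zero at $y=\pm1$.
\\[1mm]
$2)$ With a constant $C_n$ depending only on $n$,
\begin{equation}\label{near}
\|\psi_\e-\cou\|_{s,2}\le \frac{C_n}{\sqrt\tE}\,,\qquad \|\psi_\e-\cou\|_{s,3}\le \frac{C_n\tE_2}{\sqrt\tE}\,.
\end{equation}
\end{thm}

We compare this statement with \cite[Theorem 1.1]{FMM}, in its arXiv version.
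\\[1mm]
1) {\it Existence.} That theorem assumes that $\lambda$ is Diophantine. For one value of $s$, and for an auxiliary parameter $\tA$ in a subset of $[\tE-\sqrt\e,\tE+\sqrt\e]$ of asymptotic density one, it gives solutions $\psi_\fm+h_\e(y)+\e u_0+r_\e$ with frequency $\widetilde\omega(\tA)$. They have the symmetries above and satisfy
\[
\|h_\e\|_{H^3}\lesssim\e\,,\qquad \|r_\e\|_{s,3}=o(\e)\,,\qquad |\widetilde\omega(\tA)-\lambda|\lesssim\sqrt\e\,.
\]
Part 1) gives this for every $s$ and every $\tA$ in the interval. Take $h_\e=0$ and, for instance, the Diophantine vectors $\widetilde\omega(\tA)=\lambda+\sqrt\e(\tA-\tE)\lambda/|\lambda|$. Our hypothesis excludes only countably many $\tE$, see Lemma \ref{generic}. We do not claim that our solutions coincide with those of \cite{FMM}: their vorticity function may change from eye to eye.
\\[1mm]
2) {\it The distance from the Couette flow.} The last assertion in \cite[Theorem 1.1]{FMM} is $\|\psi_\e-\cou\|_{s,3}\lesssim\tE^{-1/2}+\e$. Part 2) proves it with a constant depending on the parameter interval. \emph{With a constant that stays bounded as $\tE\to\infty$, it is false.} The vorticity $\psi_\fm''$ changes sign, so $\|\psi_\fm-\cou\|_{H^3}\ge\frac12$ for every normalization, see Lemma \ref{shear}. (The limit profile in \cite[Section 3.1]{FMM} has a jump in its second derivative at $\pm\tr$, which limits of solutions of $\psi'''=Q_\fm\psi'$ cannot have.)
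\\[1mm]
3) {\it An additional oscillating mode.} It is stated in \cite{FMM} that $L$ has exactly $n$ negative eigenvalues. For $\tE_1>R+1$ there are $n+1$. The proof below includes the last mode and imposes no arithmetic condition on it.

\medskip

In spite of remark 2), there are flows with $n$ frequencies arbitrarily close to the Couette flow in $H^s_\theta H^{7/2-}_y$, as announced in \cite{FMM}. Our proof produces them near a monotone shear.

\begin{thm}\label{couette}
{\bf (Quasi-periodic flows close to the Couette flow).}
Let $\omega\in\R^n$ be non-resonant, $s\ge0$ and $3\le k<\frac72$. For every large $\tE$ there is a solution $\psi$ with frequency $\omega$, even in $\theta$ and in $y$, such that
\[
\|\psi-\cou\|_{s,k}\le C\,\tE^{k-7/2}
\]
with $C$ independent of $\tE$. It depends on all the angles: $e\cdot\pa_\theta\psi\not\equiv0$ for every $e\in\R^n\setminus\{0\}$.
\end{thm}

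\subsection{Strategy of the proof}

{\bf The eyes as controls.}
Suppose that $\psi_\fm''(0)>0$. Each nondegenerate minimum of $x\mapsto u_0(\theta+\lambda x,0)$ is surrounded by closed streamlines of height about $\sqrt\e$. Inside them we may add to the vorticity any multiple $c$ of a bump function of $\psi$. The minima are the crossings of a hypersurface $\Sigma\subset\T^n$, so $c$ is a function on $\Sigma$.
\\[1mm]
{\bf A bounded right inverse.}
Small divisors arise when an error is integrated along a whole orbit. Here we carry the error to a few nearby eyes and cancel it there, so we only integrate over bounded intervals. The eyes act on every direction of the oscillating modes except the one that changes the energy. The equation in that direction follows from conservation of energy.
\\[1mm]
{\bf The size of the correction.}
The nonlinear error has size $\e^2|\log\e|$ in $L^1_y$. Vorticity of this mass, spread over a height $\sqrt\e$, has size $\e^{5/4}|\log\e|$ in $H^1_y$. This explains \eqref{form}.

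\paragraph{Outline of the paper.}
Section \ref{sec.setting} fixes the notation and Section \ref{sec.shear} treats the shear flow. In Section \ref{sec.system} we write the system to be solved. Section \ref{sec.span} shows that the eyes supply enough directions, and Section \ref{sec.inverse} constructs the right inverse. Sections \ref{sec.proof} and \ref{sec.couette} complete the proofs.

\section{Functional setting}\label{sec.setting}

It suffices to consider integers $s>\frac n2+7$. The space $H^s:=H^s(\T^n)$ is an algebra. For $u,u'$ in a bounded subset of $H^s$ we have the standard composition estimates
\begin{equation}\label{comp}
\|F(u)\|_s\lesssim\|F\|_{C^s}\,,\qquad \|F(u)-F(u')\|_s\lesssim\|F\|_{C^{s+1}}\|u-u'\|_s\,.
\end{equation}
We always apply them at fixed $y$. Constants in $\lesssim$ do not depend on $\e$ or $\omega$, and we set $\delta:=\e|\log\e|$.

Unknowns and forcing terms are even in $y$, and $(\cdot,\cdot)$ is the scalar product of $L^2(-1,1)$. Forcing terms are measured in $Y:=L^1([-1,1],H^s)$. Let $w_{\ell j}$ denote the coefficients of $w$ in the basis $e^{i\ell\cdot\theta}\phi_j$. For $w$ vanishing at $y=\pm1$ and $f\in Y$,
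\begin{equation}\label{dual}
\|w\|_{s,1}^2\simeq\sum_{\ell,j}\langle\ell\rangle^{2s}(1+|\mu_j|)|w_{\ell j}|^2\,,\qquad
\sum_{\ell,j}\frac{\langle\ell\rangle^{2s}|f_{\ell j}|^2}{1+|\mu_j|}\lesssim\|f\|_Y^2\,.
\end{equation}
The second bound is dual to the embedding $H^{s,1}\subset L^\infty([-1,1],H^s)$.

\paragraph{Sums over crossings.}
Let $\Sigma\subset\T^n$ be a hypersurface transverse to $\lambda$, and let $K\subset\Sigma$ be compact. For $\omega$ near $\lambda$, the map
\[
\Theta:\Sigma\times\R\to\T^n\,,\qquad \Theta(\sigma,t):=\sigma+t\omega\,,
\]
is a local diffeomorphism near $K\times\R$. For $F$ supported in a fixed compact subset of $K\times\R$, put
\[
(\Theta_*F)(\theta):=\sum_{\Theta(\sigma,t)=\theta}F(\sigma,t)\,.
\]
By a partition of unity, $\Theta_*$ is a finite sum of changes of variables depending smoothly on $\omega$. Hence it is bounded on $H^s$ and on $C^s$, uniformly in $\omega$, and
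\begin{equation}\label{push}
D\,\Theta_*F=\Theta_*\pa_tF\,,\qquad \Theta_*\big[(u\circ\Theta)F\big]=u\,\Theta_*F\,.
\end{equation}

\section{The shear equilibrium}\label{sec.shear}

\subsection{The spectrum and the distance from the Couette flow}

We use Sturm's oscillation theorem \cite[Chapter 5]{Teschl} in the following form. Let $Q$ be even, and let $\Phi''=Q\Phi$ with $\Phi(0)=1$, $\Phi'(0)=0$. The number of negative even Dirichlet eigenvalues of $-\pa_y^2+Q$ is the number of zeros of $\Phi$ in $(0,1)$. Zero is such an eigenvalue exactly when $\Phi(1)=0$.

\begin{lem}\label{shear}
For $\fm$ large and all $\tE\in[\tE_1,\tE_2]$:
\\[1mm]
$(i)$ $\mu_n<0<\mu_{n+2}$, and $\mu_{n+1}<0$ if $\tE_1>R+1$;
\\[1mm]
$(ii)$ $\|\psi_\fm-\cou\|_{H^2}\le C_n\tE^{-1/2}$ and $\|\psi_\fm-\cou\|_{H^3}\le C_n\tE^{1/2}$;
\\[1mm]
$(iii)$ $\|\alpha\psi_\fm+\alpha'-\cou\|_{H^3}\ge\frac12$ for all $\alpha,\alpha'\in\R$.
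\end{lem}
\begin{proof}
By dominated convergence, $Q_\fm\to Q_\infty:=-\tE^2\mathbf 1_{(-\tr,\tr)}$ in $L^2$. By Gronwall's inequality, solutions of $\Phi''=Q_\fm\Phi$ with fixed data at $0$ converge in $H^2$, hence in $C^1$. Both limits are uniform in $\tE$.

For $Q_\infty$, the even solution equals $\cos\tE y$ on $[0,\tr]$ and $(1-\tE(y-\tr))\cos R$ for $y\ge\tr$. Its positive zeros are simple: $n$ lie in $(0,\tr)$, and the only other one is $(R+1)/\tE$. This gives $(i)$.

The limit of $\psi_\fm''$ equals $\cos\tE y/\cos R$ for $|y|\le\tr$ and $1$ elsewhere. Thus $\|\psi_\fm''-1\|_{L^2}\le4\sqrt\tr$ and $\|\psi_\fm'''\|_{L^2}\le3\tE\sqrt\tr$, which gives $(ii)$. The limit changes sign, so $\psi_\fm''$ has a zero. Therefore $1\le\|\alpha\psi_\fm''-1\|_{L^\infty}\le2\|\alpha\psi_\fm''-1\|_{H^1}$, which gives $(iii)$.
\end{proof}

The next lemma only shows that the hypothesis of Theorem \ref{main} is typical. It is not used later.

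\begin{lem}\label{generic}
For $\fm$ large, $\lambda$ is non-resonant for all but countably many $\tE\in[\tE_1,\tE_2]$.
\end{lem}
\begin{proof}
The eigenvalues are simple, hence analytic in $\tE$. So it suffices that $\lambda_1,\dots,\lambda_n$ be linearly independent functions of $\tE$. This property is open under uniform convergence, so we check it for $Q_\infty$. Matching at $y=\tr$ shows that $k=k_j:=\lambda_j/\tE$ solves
\[
k^{-1}\sqrt{1-k^2}\,\tan\big(R\sqrt{1-k^2}\big)=\coth\big(k(\tE-R)\big)\,,\qquad j-1<\tfrac R\pi\sqrt{1-k^2}<j-\tfrac12\,.
\]
On this interval the left side has negative derivative and equals $1$ at one point $k_j^*>0$. Hence $k_j$ is analytic on $(R,\infty)$, and $k_j^*-k_j\sim C_je^{-2k_j^*\tE}$ as $\tE\to\infty$, with $C_j>0$. These rates are distinct, which proves the independence.
\end{proof}

\subsection{The local nonlinearities}

From now on $Q$ and $\Psi$ are any smooth even functions on $[-1,1]$ with
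\begin{equation}\label{ode}
\Psi'''=Q\Psi'\,,\qquad \Psi'\not\equiv0\,.
\end{equation}
The notation $L,\mu_j,\phi_j,\lambda,u_0$ refers to $Q$. The zeros of $\Psi'$ are simple, so they form a finite set $Z$, which contains $0$. Put
\[
d(y):=\sqrt\e+\operatorname{dist}(y,Z)\,,\qquad M:=\|u_0\|_{L^\infty}+1\,.
\]
As in \cite{LZ,FMM}, we write $\Psi''$ locally as a function of $\Psi$. As in \cite{FMM}, we modify this function near the critical values.

\begin{lem}\label{local}
For small $\e$ there is a smooth function $g(y,u)$ on $[-1,1]\times[-M,M]$, even in $y$ and zero at $y=0$, such that $\Psi''+\e Qu+\e g(y,u)$ is locally a smooth function of $\Psi(y)+\e u$, and
\begin{equation}\label{gbound}
|\pa_y^l\pa_u^kg|\lesssim_{k,l}\e\,d(y)^{-1-l}\qquad\forall\,k,l\ge0\,.
\end{equation}
\end{lem}
\begin{proof}
Extend $Q$ smoothly and evenly to $\R$, and extend $\Psi$ by \eqref{ode}. If $\Psi'(y)\neq0$, let $F^y:=\Psi''\circ\Psi^{-1}$, where $\Psi$ is inverted on the interval of monotonicity containing $y$. Then $(F^y)'(\Psi(y))=Q(y)$.

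Let $y_*\in Z$, $\psi_*:=\Psi(y_*)$ and $T(\psi):=\Psi''(y_*)+Q(y_*)(\psi-\psi_*)$. The function $\Psi''-T(\Psi)$ has derivative $(Q-Q(y_*))\Psi'$, so it vanishes to third order at $y_*$. Each application of $\pa_\psi=(\Psi')^{-1}\pa_y$ lowers the order by at most two. Hence, on either side of $y_*$,
\begin{equation}\label{branch}
|\pa_\psi^k(F^y-T)(\psi)|\lesssim_k|\psi-\psi_*|^{3/2-k}\,.
\end{equation}
Let $\vartheta$ be smooth, zero on $[-2M,2M]$ and one outside $[-3M,3M]$. For $|\psi-\Psi(y)|\le M\e$ define
\[
F(y,\psi):=T(\psi)+\vartheta\Big(\frac{\psi-\psi_*}{\e}\Big)(F^y-T)(\psi)
\]
if $y$ is in a fixed small neighbourhood of some $y_*$, and $F(y,\psi):=F^y(\psi)$ otherwise. Where the cut-off is not zero, $\psi$ and $\Psi(y)$ lie strictly on the same side of $\psi_*$, so $F^y(\psi)$ is defined. Thus $F$ is smooth, even in $y$, and $\pa_yF=0$. Set
\[
g:=\e^{-1}\big(F(y,\Psi+\e u)-\Psi''\big)-Qu\,.
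\]
It vanishes for $y\in Z$. Let $C_0$ be a large constant. For $|y-y_*|\le C_0\sqrt\e$,
\[
g=\e^{-1}(F-T)(y,\Psi+\e u)-\e^{-1}\big(\Psi''-T(\Psi)\big)-\big(Q-Q(y_*)\big)u\,.
\]
By \eqref{branch} and $\Psi'=O(\sqrt\e)$, the derivative $\pa_y^l\pa_u^k$ of each term is $O(\e^{(1-l)/2})$, as required. For $\operatorname{dist}(y,Z)\ge C_0\sqrt\e$ the cut-off equals one, and
\[
g=\e u^2\int_0^1(1-\tau)(F^y)''(\Psi+\tau\e u)\,d\tau\,.
\]
Here $(F^y)^{(k)}=O(d^{3-2k})$ for $k\ge2$ by \eqref{branch}, while $\Psi'=O(d)$ and $\e\le d^2$. This gives \eqref{gbound}.
\end{proof}

\section{The nonlinear system with free vorticity in the eyes}\label{sec.system}

We prove the following more general statement.

\begin{thm}\label{general}
{\bf (Persistence of linear oscillations).}
Assume \eqref{ode}, that $\mu_n<0<\mu_{n+2}$, and that $\lambda$ is non-resonant. Then part $1)$ of Theorem \ref{main} holds with $\Psi$ in place of $\psi_\fm$. Moreover $\|r_\e\|_{s,4}\le C\e^{3/4}|\log\e|$.
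\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Part 1) follows from Theorem \ref{general} and Lemma \ref{shear}-$(i)$. Decrease $\e_0$ so that $\|\e u_0+r_\e\|_{s,3}\le\tE^{-1/2}$. Then part 2) follows from Lemma \ref{shear}-$(ii)$.
\end{proof}

\subsection{The vorticity in the eyes}

We have $\Psi''(0)\ne0$ and $\phi_j(0)\ne0$, by uniqueness for the respective ODEs. We may add a constant to $\psi$, change its sign, and replace any $\theta_j$ by $\theta_j+\pi$. So we assume $\Psi(0)=0$, $\Psi''(0)>0$ and $\phi_j(0)<0$ for $j\le n$. Then $v:=u_0(\cdot,0)$ satisfies
\[
\lambda\cdot\pa_\theta v=\sum_{j=1}^na_j\sin\theta_j\,,\qquad a_j:=-\lambda_j\sqrt{\xi_j}\,\phi_j(0)>0\,.
\]
The nondegenerate minima of $v$ along the flow lines form the set
\begin{equation}\label{Sigma}
\Sigma:=\Big\{\sigma\in\T^n:\ \sum a_j\sin\sigma_j=0\,,\ \ \sum a_j\lambda_j\cos\sigma_j>0\Big\}\,.
\end{equation}
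It is a hypersurface transverse to $\lambda$, and $0\in\Sigma=-\Sigma$. Let $K=-K$ be a compact subset of $\Sigma$, to be fixed in Section \ref{sec.span}. There are $\gamma,t_0>0$ such that
\[
v(\sigma+t\lambda)-v(\sigma)\ge\gamma t^2\,,\qquad\Psi(y)\ge2\gamma y^2\qquad\text{for $\sigma$ near $K$ and }|t|,|y|\le t_0\,.
\]
For such $(\sigma,t,y)$ put
\[
\Lambda_u(\sigma,t,y):=\e^{-1}\Psi(y)+u(\sigma+t\omega,y)-v(\sigma)\,.
\]
Let $0<\eta<\gamma t_0^2/4$, to be fixed in Section \ref{sec.inverse} independently of $\e$. Let $G$ be smooth and nonincreasing, with $G=1$ on $(-\infty,\eta]$ and $G=0$ on $[2\eta,\infty)$.

If $\|u-u_0\|_{L^\infty}\le\eta$ and $\e$ is small, then $\Lambda_u\ge\gamma(t^2+y^2/\e)-2\eta$. Hence $G(\Lambda_u)$ and $G'(\Lambda_u)$ are supported in
\begin{equation}\label{support}
t^2+y^2/\e\le4\eta/\gamma<t_0^2\,,
\end{equation}
and we extend them by zero in $(t,y)$. Let $\rho(\sigma):=\iint G'(\Lambda_{u_0})\,dt\,dy$. Rescaling $y$ by $\sqrt\e$ shows that, together with all derivatives in $\sigma$,
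\[
\e^{-1/2}\rho(\sigma)\to\int_\R\int_{-t_0}^{t_0}G'\big(\tfrac12\Psi''(0)y^2+v(\sigma+t\lambda)-v(\sigma)\big)\,dt\,dy<0\qquad\text{as }\e\to0\,.
\]
Thus $\|1/\rho\|_{C^s}\lesssim\e^{-1/2}$. For $c\in H^s(\Sigma)$ supported in $K$, define
\begin{equation}\label{eye}
\cC(u)c:=\Theta_*\Big[\frac c\rho\,G'(\Lambda_u)\Big]\,,\qquad \cP(u)c:=\int_{-1}^1\Theta_*\Big[\frac c\rho\,G(\Lambda_u)\Big]dy\,.
\end{equation}
For fixed $\sigma$, $\Lambda_u$ is an affine function of $\psi:=\Psi+\e u$. So \eqref{push} gives
\begin{equation}\label{eyeid}
\{\psi,\cC(u)c\}=0\,,\qquad D\big(\cP(u)c\big)=\big(\cC(u)c,Du\big)\,.
\end{equation}
The factor $\e^{-1/2}$ is compensated by the height of the support \eqref{support}. So \eqref{comp} gives, for $u,u'$ near $u_0$ in $H^{s,1}$,
\begin{equation}\label{eyeest}
\begin{aligned}
\|\cC(u)c\|_Y+\|\cP(u)c\|_s&\lesssim\|c\|_s\,,\\
\|\cC(u)c-\cC(u')c\|_Y+\|\cP(u)c-\cP(u')c\|_s&\lesssim\|u-u'\|_{s,1}\|c\|_s\,.
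\end{aligned}
\end{equation}

We shall find $u$ and $c$ such that
\begin{equation}\label{pde}
D^2u-Lu=g(y,u)+\cC(u)c\,,\qquad u(\theta,\pm1)=0\,.
\end{equation}
The vorticity of $\psi$ is then $(\Psi''+\e Qu+\e g)+\e\,\cC(u)c$. By Lemma \ref{local} and \eqref{eyeid}, $\psi$ is a solution with frequency $\omega$ as soon as $u\in C^3$.

\subsection{The oscillating modes and the energy}

Let $L_\omega\phi_j:=\tilde\mu_j\phi_j$, where $\tilde\mu_j:=-\omega_j^2$ for $j\le n$ and $\tilde\mu_j:=\mu_j$ otherwise. Then $D^2u_0=L_\omega u_0$. Put
\[
f_1(u):=(L-L_\omega)u+g(y,u)\,,\qquad P_1(u):=\tfrac12\big((L-L_\omega)u,u\big)+\int_{-1}^1\!\int_0^ug(y,\tau)\,d\tau\,dy\,,
\]
so that $DP_1(u)=(f_1(u),Du)$. Equation \eqref{pde} becomes
\[
(D^2-L_\omega)u=f:=f_1(u)+\cC(u)c\,.
\]
The operator $L-L_\omega$ has finite rank and size $O(\e)$, and $\int\e\,d(y)^{-1}dy\lesssim\delta$. Hence \eqref{comp} and \eqref{gbound} give, for $u,u'$ near $u_0$,
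\begin{equation}\label{f1est}
\|(f_1,P_1)(u)\|_{Y\times H^s}\lesssim\delta\,,\qquad \|(f_1,P_1)(u)-(f_1,P_1)(u')\|_{Y\times H^s}\lesssim\delta\|u-u'\|_{s,1}\,.
\end{equation}

Let $N:=1$ if $n=1$ and $\mu_2\ne0$, and $N:=n+1$ otherwise. Let $\Pi$ be the projection onto the modes $j>N$. We write the first $N$ modes as a first order system. For $z=(p,q)\in\R^{2N}$ set
\[
Bz:=\big(q,(\tilde\mu_jp_j)_j\big)\,,\qquad \langle z,z'\rangle:=\sum_{j\le N}(q_jq_j'-\tilde\mu_jp_jp_j')\,,\qquad \iota f:=\big(0,((f,\phi_j))_{j\le N}\big)\,.
\]
The matrix $B$ is skew for the symmetric form $\langle\cdot,\cdot\rangle$. Let $z_0(\theta)\in\R^{2N}$ be the vector of coefficients of $(u_0,Du_0)$. Then
\[
Dz_0=Bz_0\,,\qquad \langle z_0,z_0\rangle=\sum_{j\le n}\xi_j\omega_j^2>0\,.
\]
The unknown is $U=(z,w,c)$, with $w=\Pi w$ vanishing at $y=\pm1$ and
\[
u=u_0+\sum_{j\le N}p_j\phi_j+w\,,\qquad \|U\|_X:=\|z\|_s+\|w\|_{s,1}+\|Dw\|_{s,0}+\|c\|_s\,.
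\]
The Banach space $X$ consists of the \emph{reversible} triples: $p,w,c$ are even in the angles and $q$ is odd. The quadratic energy
\[
H(z,w):=\tfrac12\langle z,z\rangle+\tfrac12\int_{-1}^1\big((Dw)^2-w_y^2-Qw^2\big)dy
\]
is a bounded quadratic map from $X$ to $H^s$. We consider the system
\begin{equation}\label{system}
\begin{cases}
(D-B)z-\iota f\in\R z_0\quad\text{at every }\theta\,,\\
(D^2-L)w=\Pi f\,,\\
\langle z_0,z\rangle+H(z,w)=P_1(u)+\cP(u)c\,.
\end{cases}
\end{equation}
One scalar differential equation has been dropped. In its place, the last line fixes the value of the energy.

\begin{lem}\label{energy}
If $\e$ and $\|U\|_X$ are small, then \eqref{system} implies \eqref{pde}.
\end{lem}
\begin{proof}
Let $\hat z:=z_0+z=(\hat p,\hat q)$. The first line says that $D\hat z=B\hat z+\iota f+\varkappa z_0$ for a scalar function $\varkappa(\theta)$. In particular $Du=\sum\hat q_j\phi_j+\varkappa u_0+Dw$. Testing the second line with $Dw$, we obtain
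\begin{align*}
DH(\hat z,w)&=\sum\hat q_j(f,\phi_j)+(f,Dw)+\varkappa\langle\hat z,z_0\rangle\,,\\
D\big(P_1(u)+\cP(u)c\big)=(f,Du)&=\sum\hat q_j(f,\phi_j)+(f,Dw)+\varkappa(f,u_0)\,.
\end{align*}
By the third line the left sides are equal. Thus $\varkappa\big(\langle\hat z,z_0\rangle-(f,u_0)\big)=0$. The bracket is $\langle z_0,z_0\rangle+O(\delta+\|U\|_X)>0$, so $\varkappa=0$.
\end{proof}

\section{Non-degeneracy of the eyes}\label{sec.span}

In this section $\omega=\lambda$. We leave aside the case $n=1$, $\mu_2=0$, which is treated at the end of Section \ref{sec.inverse}.

\begin{lem}\label{observe}
Let $\theta\in\T^n$ and $W=\sum_{j\le N}W_j$, where $W_j:\R\to\R$ solves $W_j''=\mu_jW_j$. If $W(x)=0$ whenever $\theta+x\lambda\in\Sigma$, then $W$ is a multiple of $\frac{d}{dx}v(\theta+x\lambda)$.
\end{lem}
\begin{proof}
Write $\sum_{j\le n}W_j(x)=T(\theta+x\lambda)$, with $T(\sigma)=\sum_{j\le n}(\alpha_j\cos\sigma_j+\beta_j\sin\sigma_j)$. If $n=1$, then $T(0)=0$ and we are done. Let $n\ge2$. By Kronecker's theorem and transversality, the line $\theta+x\lambda$ crosses every open piece of $\Sigma$, at arbitrarily large positive and negative $x$.
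\\[1mm]
{\bf Step 1) $W_{n+1}$ is constant.}
It is bounded on the crossings, which settles the case $\mu_{n+1}\ge0$. Otherwise $W_{n+1}=\operatorname{Re}(Ae^{i\nu x})$, with $0<\nu<\lambda_n=\min_j\lambda_j$. Suppose that $A\ne0$.

If $(\lambda,\nu)$ were non-resonant, density in $\T^{n+1}$ would give $T(0)+\operatorname{Re}(Ae^{i\tau})=0$ for every $\tau$, which is impossible. So $\nu=k\cdot\lambda$, with $k\in m^{-1}\Z^n$ for some integer $m\ge1$. Density in $(\R/2\pi m\Z)^n$ gives $A'\neq0$ such that
\begin{equation}\label{relation}
T(\sigma)+A'e^{ik\cdot\sigma}+\overline{A'}e^{-ik\cdot\sigma}=0\qquad\text{on the preimage $\widetilde\Sigma\subset\R^n$ of }\Sigma\,.
\end{equation}

Suppose that $k\notin\Z^n$. Averaging \eqref{relation} over the translations in $2\pi\Z^n/2\pi m\Z^n$ shows that $T=0$ on $\widetilde\Sigma$. Since $0\in\widetilde\Sigma$, \eqref{relation} then gives $k\cdot\sigma\in\pi\Z$ on $\widetilde\Sigma$. So $k$ is normal to $\Sigma$ at $0$, that is, parallel to $a=(a_j)$. As $k\cdot\lambda>0$, all the $k_j$ are positive. Taking $\sigma\in2\pi\Z^n$ gives $k_j\ge\frac12$. Therefore $\nu\ge\frac12(\lambda_1+\lambda_2)$, a contradiction.

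Suppose that $k\in\Z^n$. Since $0<k\cdot\lambda<\lambda_n$, there are indices with $k_j\ge1$ and $k_l\le-1$. Consider the curve $\sigma_j=\arcsin(t/a_j)$, $\sigma_l=-\arcsin(t/a_l)$, with the other coordinates zero. It lies in $\widetilde\Sigma$ for small real $t$. Continue \eqref{relation} analytically along the imaginary $t$-axis. There $T=O(|t|)$, one exponential tends to zero, and the other grows like $|t|^{k_j-k_l}\ge|t|^2$. This is again a contradiction.
\\[1mm]
{\bf Step 2) Conclusion.}
Now $\alpha_0+T=0$ on $\Sigma=-\Sigma$, where $\alpha_0:=W_{n+1}$. So the odd and the even part vanish separately. Near $0$, in the coordinates $\sin\sigma_j$, the set $\Sigma$ is the hyperplane $a^\perp$. The odd part thus gives $\beta\in\R a$. The even part gives
\[
\alpha_0+\sum_j\alpha_j\sqrt{1-e_j^2t^2}=0\qquad\text{for $e\in a^\perp$ and small }t\,.
\]
Unless $n=2$ and $a_1=a_2$, we can choose $e$ with the $|e_j|$ distinct and nonzero. The Taylor coefficients then form a Vandermonde system, and $\alpha_0=\dots=\alpha_n=0$. In the remaining case, $e=(1,-1)$ gives $\alpha_0=\alpha_1+\alpha_2=0$. Moreover $(0,\pi)\in\Sigma$ because $\lambda_1>\lambda_2$, which gives $\alpha_1=\alpha_2$.
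\end{proof}

A unit point vortex on $y=0$ acts on the first $N$ modes through the vector $b:=(0,(\phi_j(0))_{j\le N})$.

\begin{prop}\label{gram}
{\bf (The Gramian).}
There is $0\le\chi\in C_c^\infty(\Sigma\times\R)$ such that
\[
\Gamma_0:=z_0z_0^\top+\Theta_*\big[\chi\,(e^{tB}b)(e^{tB}b)^\top\big]
\]
is positive definite at every $\theta\in\T^n$.
\end{prop}
\begin{proof}
Fix $\theta$. For a linear form $\zeta$ on $\R^{2N}$ put $W_\zeta(x):=\zeta(e^{-xB}b)$. This function has the form in Lemma \ref{observe}. The map $\zeta\mapsto W_\zeta$ is injective, because the $\mu_j$ are distinct and $\phi_j(0)\ne0$. For $\zeta_0:=\langle z_0(\theta),\cdot\rangle$ we have
\[
W_{\zeta_0}(x)=\langle z_0(\theta+x\lambda),b\rangle=\tfrac{d}{dx}v(\theta+x\lambda)\,.
\]
Suppose that $\zeta$ annihilates $e^{tB}b$ for all $(\sigma,t)\in\Theta^{-1}(\theta)$. Then $\zeta\in\R\zeta_0$ by Lemma \ref{observe}. If $\zeta$ also annihilates $z_0(\theta)$, then $\zeta=0$. Hence $z_0(\theta)$ and finitely many of these vectors $e^{tB}b$ span $\R^{2N}$. Any $\chi\ge0$ that is positive at the corresponding points $(\sigma,t)$ works in a neighbourhood of $\theta$. By compactness, a finite sum of such functions works on $\T^n$.
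\end{proof}

We fix $\chi$, and then $K$ so that $\chi$ is supported in $K\times\R$.

\section{A right inverse of the linearized operator}\label{sec.inverse}

\begin{prop}\label{inverse}
{\bf (Right inverse).}
Fix $\eta$ small, and let $\e$ be small. For $(\mathsf f,\mathsf e)\in Y\times H^s$, even in $\theta$, the system
\begin{equation}\label{linear}
\begin{cases}
(D-B)z-\iota\big(\mathsf f+\cC(u_0)c\big)\in\R z_0\,,\\
(D^2-L)w=\Pi\big(\mathsf f+\cC(u_0)c\big)\,,\\
\langle z_0,z\rangle=\mathsf e+\cP(u_0)c
\end{cases}
\end{equation}
has a solution $U=\mathcal R(\mathsf f,\mathsf e)\in X$, linear in the data, with $\|U\|_X\lesssim\|\mathsf f\|_Y+\|\mathsf e\|_s$.
\end{prop}
\begin{proof}
{\bf Step 1) Choice of $\eta$.}
We have $\iota\,\cC(u_0)c=\Theta_*(c\beta)$, where $\beta(\sigma,t):=\iota\big(G'(\Lambda_{u_0})/\rho\big)$ is bounded in $C^s$ uniformly in $\e$. Put
\[
\bar b(\sigma):=\int e^{-tB}\beta(\sigma,t)\,dt\,,\qquad V(\sigma,t):=e^{tB}\bar b(\sigma)\,,\qquad \Gamma:=z_0z_0^\top+\Theta_*\big[\chi VV^\top\big]\,.
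\]
The function $G'(\Lambda_{u_0})/\rho$ is a probability density in $(t,y)$, supported in \eqref{support}. Therefore $\bar b=b+O(\sqrt\eta)$ and $\Gamma=\Gamma_0+O(\sqrt\eta+\e)$. We fix $\eta$ so small that $\Gamma$ is uniformly positive definite for small $\e$. Then $\Gamma^{-1}$ is bounded in $C^s$.
\\[1mm]
{\bf Step 2) The first equation.}
Let $\alpha:=\chi\,V\cdot\big((\Gamma^{-1}\iota\mathsf f)\circ\Theta\big)$. By \eqref{push} and the definition of $\Gamma$, we have $\iota\mathsf f-\Theta_*(\alpha V)\in\R z_0$. Set
\[
c(\sigma):=-\int_\R\alpha(\sigma,t)\,dt\,,\qquad \tilde z(\sigma,t):=\int_{-\infty}^te^{(t-\tau)B}(\alpha V+c\beta)(\sigma,\tau)\,d\tau\,.
\]
For large $t$ we get $\tilde z=(\int\alpha\,d\tau+c)\,e^{tB}\bar b=0$. So $\tilde z$ is supported in a fixed compact set, and $z:=\Theta_*\tilde z$ is defined. By \eqref{push}, $(D-B)z=\Theta_*(\alpha V+c\beta)$, which gives the first equation. Every operation used is bounded on $H^s$, so $\|z\|_s+\|c\|_s\lesssim\|\mathsf f\|_Y$.
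\\[1mm]
{\bf Step 3) The other equations.}
For $j>N$ and $\ell\in\Z^n$,
\begin{equation}\label{symbol}
|(\omega\cdot\ell)^2+\mu_j|\gtrsim(\omega\cdot\ell)^2+1+|\mu_j|\,.
\end{equation}
This is clear if $\mu_{N+1}>0$. Otherwise $n=N=1$ and $-\lambda_1^2<\mu_2<0<\mu_3$, and it holds because $\omega\ell$ is either zero or at least $\lambda_1-\e$ in modulus. We solve the second equation in the basis $e^{i\ell\cdot\theta}\phi_j$. The bound on $w$ follows from \eqref{symbol}, \eqref{dual} and \eqref{eyeest}.

To solve the third equation, add $\varsigma z_0$ to $z$, where $\varsigma:=(\mathsf e+\cP(u_0)c-\langle z_0,z\rangle)/\langle z_0,z_0\rangle\in H^s$. The first equation is unaffected, since $(D-B)(\varsigma z_0)=(D\varsigma)z_0$.

Finally, for even data, \eqref{linear} is invariant under the involution that changes the signs of $\theta$, $\sigma$ and $q$. The average of the solution and of its image lies in $X$.
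\end{proof}

\paragraph{The case $n=1$, $\mu_2=0$.}
Here $N=2$, and we put two bump functions in each eye. That is, $\Sigma=K$ consists of two copies of the point $0$, with cut-offs $G_1,G_2$ of parameters $\eta_1\gg\eta_2$. Only the positivity of $\Gamma$ needs a new argument. Take $\chi=1$ for $|t|\le4\pi/\lambda_1$. As $\e\to0$, $\beta$ tends to $\varrho_i(t)b$ on the $i$-th copy, where $\varrho_i$ is an even probability density.

Let $\zeta$ be a null vector of the limit of $\Gamma(\theta)$. Then $\varrho_1*W_\zeta$ and $\varrho_2*W_\zeta$ vanish at two consecutive crossings. With the origin of $x$ at one of them, write
\[
W_\zeta=\alpha_0+\beta_0x+\alpha_1\cos\lambda_1x+\beta_1\sin\lambda_1x\,.
\]
We get $\beta_0=0$ and $\alpha_0+\alpha_1\int\varrho_i\cos\lambda_1t\,dt=0$ for $i=1,2$. The first integral is less than $1$, and the second tends to $1$ as $\eta_2\to0$. So $\alpha_0=\alpha_1=0$. This is the conclusion of Lemma \ref{observe}, and $\zeta=0$ follows as in Proposition \ref{gram}.

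\section{Proof of Theorem \ref{general}}\label{sec.proof}

{\bf Step 1) The fixed point.}
A triple $U$ solves \eqref{system} if $U=\mathcal T(U):=\mathcal R(\mathsf f(U),\mathsf e(U))$, where
\begin{align*}
\mathsf f(U)&:=f_1(u)+\cC(u)c-\cC(u_0)c\,,\\
\mathsf e(U)&:=P_1(u)+\cP(u)c-\cP(u_0)c-H(z,w)\,.
\end{align*}
These functions are even in $\theta$ for $U\in X$. By \eqref{f1est} and Proposition \ref{inverse}, $\|\mathcal T(0)\|_X\le C_1\delta$ for some constant $C_1$. By \eqref{f1est} and \eqref{eyeest}, and since $H$ is quadratic, $\mathcal T$ has Lipschitz constant $O(\delta)$ on the ball $\|U\|_X\le2C_1\delta$. For small $\e$ it is a contraction of this ball. By Lemma \ref{energy}, its fixed point gives a weak solution of \eqref{pde} with
\[
\|\tilde u\|_{s,1}+\|c\|_s\lesssim\delta\,,\qquad \tilde u:=u-u_0\,.
\]
{\bf Step 2) Derivatives in $y$.}
The right side of \eqref{pde} is a function $\Phi(\theta,y,u)$ of the point and of the value of $u$ there. The equation reads
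\begin{equation}\label{yy}
\tilde u_{yy}=-D^2\tilde u+Q\tilde u+(L-L_\omega)u_0+\Phi\,.
\end{equation}
Along the solution we have
\[
\|(\pa_y^l\pa_u^k\Phi)(\cdot,y,u(\cdot,y))\|_s\lesssim\delta\,d(y)^{-1-l}\,.
\]
For $g$ this follows from \eqref{gbound}. For $\cC(u)c$ it follows from $\|c/\rho\|_s\lesssim\delta\e^{-1/2}$, since $d\simeq\sqrt\e$ and $\Psi'/\e=O(\e^{-1/2})$ on the set \eqref{support}. Also $\|d^{-1-l}\|_{L^2}\lesssim\e^{-1/4-l/2}$. Differentiating \eqref{yy} once in $y$ gives
\[
\|\tilde u\|_{s-2,3}\lesssim\delta\e^{-3/4}+\delta\e^{-1/2}\|u\|_{s,1}\lesssim\e^{1/4}|\log\e|\,.
\]
In particular $\|u\|_{s-2,3}\lesssim1$. Differentiating twice then gives
\[
\|\tilde u\|_{s-4,4}\lesssim\delta\e^{-5/4}+\delta\e^{-1}\lesssim\e^{-1/4}|\log\e|\,.
\]
Hence $u\in C^3$, and $\Psi+\e u$ is a solution with frequency $\omega$. Since $s$ is arbitrarily large, $r_\e:=\e\tilde u$ has all the stated properties. \qed

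\section{Proof of Theorem \ref{couette}}\label{sec.couette}

{\bf Step 1) A monotone shear.}
We use a profile of the type introduced in \cite{LZ}. We may assume $\omega_1>0$. Let $\varphi\in C_c^\infty(-1,1)$ be even and nonnegative, with integral one. For $0\le\alpha\le3+\omega_1^2$ put $Q(y):=-\alpha\tE\,\varphi(\tE y)$. Let $\Psi$ be the even solution of \eqref{ode} with $\Psi(0)=0$ and $\Psi''(0)=1$.

Then $\Psi'(y)=\tE^{-1}S(\tE y)$, where $S''=-\alpha\tE^{-1}\varphi S$, $S(0)=0$ and $S'(0)=1$. So $S'=1+O(\tE^{-1})$ and $\Psi'''(y)=-\alpha(\varphi S)(\tE y)$. By scaling and interpolation,
\[
\|\Psi-\cou\|_{H^k}\le C\,\tE^{k-7/2}\,,\qquad 3\le k\le4\,.
\]
For large $\tE$ we have $\Psi'>0$ on $(0,1]$. By interlacing of zeros, the even solution of $\Phi''=Q\Phi$ has at most one zero there, so $\mu_2>0$. For $\alpha=0$ we have $\mu_1>0$. For $\alpha=3+\omega_1^2$, the test function $1-|y|$ gives $\mu_1\le\frac32(2-\alpha)+o(1)<-\omega_1^2$. We choose $\alpha$ with $\mu_1=-\omega_1^2$.
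\\[1mm]
{\bf Step 2) The other frequencies.}
We apply the one-mode construction to functions on $\T^n$, with
\[
u_0=\cos\theta_1\,\phi_1\,,\qquad N=1\,,\qquad L_\omega=L\,,\qquad \Sigma=K=\{\theta_1=0\}\,,\qquad\chi=\chi(t)\,,
\]
and $t_0<\pi/\omega_1$. The Gramian is that of the one-frequency problem, and \eqref{symbol} holds because $\mu_2>0$. So Proposition \ref{inverse} holds.

Let $c_*(\sigma):=\sum_{j\ge2}\cos\sigma_j$. Add the term $\e\,\Theta_*[c_*G(\Lambda_u)/\rho]$ to $f_1$ and to the right side of \eqref{pde}. Add to $P_1$ the $y$-integral of the same expression, with $G$ replaced by its primitive vanishing on $[2\eta,\infty)$. These terms have the form \eqref{eye} with an amplitude of size $\e$. They satisfy \eqref{eyeid} and \eqref{eyeest}, so \eqref{f1est} still holds. Section \ref{sec.proof} then gives a solution $\psi=\Psi+\e u$ with $\|\e u\|_{s,4}\to0$ as $\e\to0$. For small $\e$ this proves the estimate.

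Here $\rho$ is constant. For $y=0$ and small $|\theta_1|$ we have $\Lambda_u<\eta$, so $G=1$ and $G'=0$. Also $g(0,\cdot)=0$. The equation at these points reads
\[
(D^2u-Lu)(\theta,0)=\frac\e\rho\sum_{j\ge2}\cos\Big(\theta_j-\frac{\omega_j}{\omega_1}\theta_1\Big)\,.
\]
If $e\cdot\pa_\theta u\equiv0$, this identity forces $e\in\R\omega$. But $Du=Du_0+O(\delta)$ is not identically zero, so $e=0$. \qed

\end{document}
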